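\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheoremstyle{ass}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1#2}
\theoremstyle{ass}
\newtheorem{assume}{A}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\C}{\mathcal C}
\newcommand{\Pop}{\mathcal P}
\newcommand{\Risk}{\mathcal R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ycal}{\hat Y_{\mathrm{CAL}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seeapp}{\noindent\textbf{Proof.} Given in the Appendix.\qed\medskip}

\title{The efficiency bound in multiple frame surveys,\\ and one set of weights that attains it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

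\begin{abstract}
\noindent When samples from overlapping frames are combined, statisticians usually choose between estimators optimized for one variable and estimators that use the same weights for all variables. We show that, to first order, no such choice is needed. We determine the exact local asymptotic minimax risk, over all estimators, for the total of a fixed finite population. The result covers any number of frames, clustered and multistage designs, vanishing or non-vanishing sampling fractions, and different levels of frame and auxiliary information. We then construct a single set of calibration weights that attains the bound for every study variable. With probability tending to one, these weights are positive and reproduce the known totals. Under cluster sampling, the classical optimal estimators can miss the bound by an arbitrarily large factor, and weights that ignore the survey responses cannot in general reach it. We also obtain the exact gain from identifying duplicates across samples, and a variance estimator.
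\end{abstract}

\noindent\textbf{Keywords}: Auxiliary information, Cluster sampling, Godambe--Joshi bound, Internal consistency, Local asymptotic minimaxity.

\section{Introduction}\label{sec:intro}

Two things are asked of an estimator in a multiple frame survey: $(i)$ that it be as accurate as the samples allow, and $(ii)$ that it use one set of weights, so that published totals agree with each other. These aims have long been seen as competing. The optimal estimators of \citet{hartley}, \citet{fb} and \citet{lohrrao} need new weights for each variable. The estimators of \citet{bankier}, \citet{ka}, \citet{skinnerrao} and \citet{mecatti} keep one set of weights and give up that optimality; \citet{lohr} reviews both groups. \citet{ranalli} brought several of these methods within the calibration framework of \citet{ds} and proved consistency and asymptotic normality for two frames. They left open the treatment of more frames and of different levels of frame information. Throughout this literature, ``optimal'' means best within a chosen family, so it does not tell us how accurate an estimator could be.

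The closest results on that question assume a superpopulation of independent and identically distributed units. \citet{saegusa} optimizes shares and calibration for merged samples within a class of weighted estimators. \citet{mk} derive efficiency bounds for two linked Poisson samples, one with unknown inclusion probabilities. \citet{cm} derive them for one sample under dependent designs. Since their units are independent, the design enters only through its inclusion probabilities. The data fusion theory of \citet{li} and \citet{graham} also concerns independent observations. None of these covers the feature that makes the best combination depend on the variable: the frames group the same units into different clusters, with different design effects.

In this paper the population is fixed, and dependence within clusters is unrestricted. Theorem~\ref{th:lower} gives a lower bound for all estimators, including biased and nonlinear ones and those that use the labels. Theorem~\ref{th:upper} shows that one set of calibration weights attains it for all variables. Theorem~\ref{th:dup} does both when duplicates are identified. The main difficulty is in the lower bound. The frames list the same units, so their contents cannot be varied independently, and the least favourable populations must agree on the overlap and with the known totals exactly.

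The article proceeds as follows. Section~\ref{sec:setup} sets out the notation and recalls earlier estimators. Section~\ref{sec:general} constructs the weights and states the main theorems. Section~\ref{sec:single} treats single-frame information and duplicates, and Section~\ref{sec:var} treats variance estimation. Section~\ref{sec:compare} compares the bound with existing methods, and Section~\ref{sec:concl} concludes.

\section{Estimation in multiple frame surveys}\label{sec:setup}

Let $Q\ge1$ frames together cover a finite population $\U$. Each frame is a list of \emph{blocks}, and each block is a list of \emph{positions}, each occupied by one unit. Number the blocks of all frames $i=1,\dots,N$. Thus $N$ counts blocks; the number of units may be unknown. Block $i$ has a known \emph{label} $x_i$ in a compact metric space $\X$. The label may include a size measure, a location or auxiliary values of the block's members. The space $\X$ is a disjoint union of finitely many compact sets $\X_c$, called \emph{classes}. Blocks of class $c$ belong to the same frame, have $m_c$ positions, and share a subsampling design $p_c$ on the subsets of $\{1,\dots,m_c\}$. Its inclusion probabilities are $p_{cj}>0$ and $p_{cjj'}$, with $p_{cjj}=p_{cj}$.

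A sample $S$ of blocks is drawn from a known design, with indicators $I_i$, inclusion probabilities $\pi_i>0$ and expected size $n=\sum_i\pi_i$. Subsamples $s_i$ are drawn from the designs $p_c$, independently of each other and of $S$. A design $p_c$ may itself have several stages and unequal probabilities. Element sampling is the case $m_c=1$. Designs with many small strata are obtained by taking the strata as blocks, with $\pi_i=1$.

Unit $k$ has a \emph{record} $z_k=(\zeta_k,v_k)$ in a space $\Z$, where the category $\zeta$ takes finitely many values and $v$ is a vector with entries in $[0,1]$. The category determines the nonempty set $\C(z)$ of classes in which the unit is listed, at most one per frame. Put $\Z_c=\{z:c\in\C(z)\}$. A \emph{population} is a finite set of units with records, together with a bijection, for each $c$, between the positions of class $c$ and the units with $z_k\in\Z_c$. The \emph{content} of block $i$ is the vector $\xi_i=(\xi_{i1},\dots,\xi_{im_c})$ of records in its positions.

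At a sampled position of class $c$ we observe $o_c(z)$, which consists of a given function of $\zeta$ and a given subset of the entries of $v$. These maps describe the level of frame information \citep{sm}. A respondent may report only the number of frames that list him, or which frames they are, or his class in each, and the level may differ between classes. We also know the total $t_u=\sum_{k\in\U}u(z_k)$ of an auxiliary vector $u$. For each $\zeta$, its components are affine in $v$ with rational coefficients. This includes domain sizes, group counts and totals of numerical variables over a frame. The data are the labels, the samples, the observations and $t_u$. An estimator is any function of the data, possibly randomized. Duplicates are not identified until Section~\ref{sec:single}.

Fix shares $\alpha_c\ge0$ that depend only on the observed function of $\zeta$, vanish off $\Z_c$ and satisfy $\sum_c\alpha_c=1$. An example is the reciprocal of the number of frames listing the unit. A \emph{study variable} is a continuous function $y$ on $\Z$ such that, for each $c$, $\alpha_cy$ is a function of $o_c$ on $\Z_c$. We assume that the components of $u$ are study variables. The total $Y=\sum_{k\in\U}y(z_k)$ has the unbiased estimator
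\begin{equation}\label{eq:basic}
\hat Y_H=\sum_{i\in S}\sum_{j\in s_i}d_{ij}\,y(\xi_{ij}),\qquad d_{ij}=\frac{\alpha_c(\xi_{ij})}{\pi_ip_{cj}} .
\end{equation}

With two frames, \citet{hartley} chooses the share on the overlap to minimize the variance of \eqref{eq:basic}. This amounts to regressing on the difference between the two estimates of the overlap total of $y$. \citet{fb} add the difference between the two estimates of the overlap size. \citet{raowu} equate the two overlap means within a pseudo empirical likelihood, and \citet{ranalli} calibrate $d_{ij}$ to $t_u$. Aligning samples on several key variables is due to \citet{zieschang} and, for dual frames, to \citet{singhwu}; see also \citet{merkouris}. Our construction builds on that idea.

\section{Efficient calibration: general frame information}\label{sec:general}

We first describe the unbiased estimators that are additive over blocks. A \emph{representation} of a study variable $y$ is a quadruple $\varphi=(\psi,a,g,b)$ in which
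\begin{itemize}
\item $\psi(x,s,\xi)$ is continuous and involves $\xi$ only through $o_c(\xi_j)$, $j\in s$;
\item $a$ is a continuous function on $\X$, and $b$ is a vector;
\item $g=(g_c)$, where $g_c$ is a continuous function of $o_c$ on $\Z_c$ and is zero elsewhere.
\end{itemize}
Writing a bar for the mean over $s\sim p_c$, we require, for all $x\in\X_c$, $\xi\in\Z_c^{m_c}$ and $z\in\Z$,
\begin{equation}\label{eq:rep}
\bar\psi(x,\xi)=a(x)+\sum_{j=1}^{m_c}g_c(\xi_j),\qquad \sum_cg_c(z)+b^Tu(z)=y(z).
\end{equation}
So $y$ is split into parts $g_c$, each entrusted to one class, and a part whose total is known. With $\psi_i=\psi(x_i,s_i,\xi_i)$, the statistic
\[
\hat Y(\varphi)=\sum_{i\in S}\psi_i/\pi_i-\sum_{i=1}^Na(x_i)+b^Tt_u
\]
is unbiased for $Y$ in every population. Estimator \eqref{eq:basic} is $\hat Y(\varphi_y)$, where $\varphi_y$ has $g_c=\alpha_cy$, $\psi=\sum_{j\in s}g_c(\xi_j)/p_{cj}$, $a=0$ and $b=0$.

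Under Poisson sampling of blocks, $n/N^2$ times the covariance of two such statistics is
\begin{equation}\label{eq:GN}
\Gamma_N(\varphi,\varphi')=\frac n{N^2}\sum_{i=1}^N\Big\{\frac{\overline{\psi_i\psi'_i}}{\pi_i}-\bar\psi_i\bar\psi_i'\Big\}.
\end{equation}
Put $h_{ij}=g_c(\xi_{ij})+a(x_i)/m_c$. An unbiased estimator of \eqref{eq:GN} is
\begin{equation}\label{eq:Ghat}
\hat\Gamma(\varphi,\varphi')=\frac n{N^2}\sum_{i\in S}\frac1{\pi_i}\Big\{\frac{\psi_i\psi_i'}{\pi_i}-\sum_{j,j'\in s_i}\frac{h_{ij}h'_{ij'}}{p_{cjj'}}\Big\}.
\end{equation}
When $n/N\to0$ we omit the subtracted terms in \eqref{eq:GN}, \eqref{eq:Ghat} and \eqref{eq:kappa} below. We write $\Gamma_N(\varphi)$ for $\Gamma_N(\varphi,\varphi)$, and likewise for the other forms.

We call the representations of $y=0$ \emph{controls}. They form a separable normed space, with $\|\varphi\|$ the largest of the uniform norms of the four components. Fix controls $\varphi_1,\varphi_2,\dots$ with dense linear span, scaled so that $\sum_l\|\varphi_l\|^2\le1$. Such a sequence can be found by solving the linear equations \eqref{eq:rep} on finer and finer grids and interpolating. Let $L_N\to\infty$ at any rate and $\lambda=n^{-1/4}$. For $l,l'\le L_N$ put $D_l=\hat Y(\varphi_l)$, $\hat G_{ll'}=\hat\Gamma(\varphi_l,\varphi_{l'})$ and
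\begin{equation}\label{eq:kappa}
\kappa_{ij,l}=\frac nN\Big\{\frac{\psi_{l,i}}{\pi_i}-p_{cj}\sum_{j'\in s_i}\frac{h_{l,ij'}}{p_{cjj'}}\Big\}.
\end{equation}
Let $\hat G_+$ be $\hat G$ with its negative eigenvalues set to zero. With $u_{ij}=u(\xi_{ij})$ and sums taken over sampled positions, the weights are
\begin{align}
\tilde w_{ij}&=d_{ij}\big\{1-N^{-1}\kappa_{ij}^T(\hat G_++\lambda\mathbf I)^{-1}D\big\},\label{eq:w1}\\
w_{ij}&=\tilde w_{ij}+d_{ij}u_{ij}^T\Big(\sum d\,uu^T\Big)^{-}\Big(t_u-\sum\tilde w\,u\Big),\label{eq:w2}
\end{align}
and the estimator is $\Ycal=\sum w_{ij}\,y(\xi_{ij})$. Step \eqref{eq:w1} is optimal regression \citep{montanari} with a ridge penalty \citep{chambers}, and \eqref{eq:w2} is linear calibration. The weights depend on the observed records but not on which variable is estimated. For common weights in missing data problems, see \citet{chanyam}. We now look at the main kinds of control.

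\subsection{Known totals and labels}
If $u_l$ is a component of $u$, subtracting from $\varphi_{u_l}$ the representation with $\psi=a=g=0$ and $b^Tu=u_l$ gives a control. It compares the estimated total of $u_l$ with the known one. Taking $\psi=a(x)$, $g=0$ and $b=0$ does the same for any function of the labels.

\subsection{Overlap domains and estimated control totals}
Let $t$ be a function of the record that frames $A$ and $B$ can both evaluate and that vanishes outside their overlap. Take $g_c=t$ on the classes of $A$ and $g_c=-t$ on those of $B$. The resulting control compares two estimates of the total of $t$. The classical estimators use $t=y$ and $t=1$ on the overlap. Here all nonlinear functions of the responses are available too. A separate survey that supplies estimated control totals is a further frame with $\alpha_c=0$.

\subsection{Subsampling}
Any $\psi$ with $\bar\psi=0$ gives a control with $a$, $g$ and $b$ zero. These controls use information carried by the positions, for instance when one position predicts another. They are the augmentation terms of \citet{rrz}, applied to blocks.

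\subsection{Asymptotic properties}\label{sec:asym}

Let $N,n\to\infty$ with $n/N\to f\in[0,1]$. The spaces $\X$ and $\Z$, the classes and the designs $p_c$ stay fixed. For a population, let $\mu_N$ be the empirical distribution of the pairs $(x_i,\xi_i)$.

\begin{assume}\label{as:pop}
Along some sequence of populations, $\mu_N$ converges weakly to $\mu$, and hence $N^{-1}\sum_k\delta_{z_k}$ converges to a finite measure $\nu$. Every category and every class has positive limiting mass, and $\int uu^Td\nu$ is nonsingular.
\end{assume}
\begin{assume}\label{as:pi}
$\max_i|N\pi_i/n-\pi(x_i)|\to0$ for a positive continuous function $\pi$. On each class, either $f\pi\equiv1$ or $\max f\pi<1$.
\end{assume}
\begin{assume}\label{as:lln}
$n^{-1}\sum_{i\in S}a(x_i)\to\int a\pi\,d\mu$ in probability for every continuous $a$.
\end{assume}
\begin{assume}\label{as:cov}
$\Cov(I_1,\dots,I_N)\preceq(1+\eps_N)\operatorname{diag}\{\pi_i(1-\pi_i)\}$, with $0\le\eps_N\to0$. If $f>0$, all $p_{cjj'}$ are positive.
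\end{assume}

The lower bound uses only A\ref{as:pop}--A\ref{as:lln}, so it also covers balanced, spatial and coordinated selection of blocks. Given A\ref{as:pop} and A\ref{as:pi}, A\ref{as:cov} implies A\ref{as:lln}. The covariance condition holds when the frames are sampled independently by Poisson sampling, by stratified simple random sampling with large strata, or by rejective sampling with $\sum\pi_i(1-\pi_i)\to\infty$ \citep[Theorem 5.2]{hajek64}. If $f=0$, it holds for every design whose variance never exceeds that of sampling with replacement.

No estimator is best in every population \citep{godambe}, so we compare estimators on small neighbourhoods. Let $\Pop_N(\delta)$ be the set of populations whose $\mu_N$ is within $\delta$ of $\mu$ in the bounded Lipschitz metric. With expectation taken over the design only, put
\[
\Risk_N(\hat Y;\delta,T)=\sup_{\Pop_N(\delta)}E\min\Big\{T,\frac{n(\hat Y-Y)^2}{N^2}\Big\},\qquad
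\Risk(\hat Y)=\lim_{\delta\downarrow0}\lim_{T\uparrow\infty}\limsup_{N}\Risk_N(\hat Y;\delta,T).
\]
The \emph{efficiency bound} is
\begin{equation}\label{eq:V}
V(y)=\inf\{\Gamma(\varphi):\varphi\text{ represents }y\},\qquad
\Gamma(\varphi)=\int\Big\{\frac{\overline{\psi^2}}{\pi}-f\bar\psi^2\Big\}d\mu .
\end{equation}
Without subsampling it reads
\[
V(y)=\inf\Big\{\sum_c\int_{x\in\X_c}\Big(\frac1\pi-f\Big)\Big(a(x)+\sum_jg_c(\xi_j)\Big)^2d\mu\;:\;\sum_cg_c+b^Tu=y\Big\}.
\]

\begin{theorem}\label{th:lower}
Under A\ref{as:pop}--A\ref{as:lln}, for every study variable $y$, every sequence of estimators $\hat Y$ and every $\delta>0$,
\[
\lim_{T\uparrow\infty}\liminf_N\Risk_N(\hat Y;\delta,T)\ge V(y).
\]
\end{theorem}
\seeapp

The next theorem shows that the weights \eqref{eq:w2} reach the bound. Put
\begin{equation}\label{eq:VN}
V_N(y)=\min_{\beta}\Big\{\Gamma_N\Big(\varphi_y-\sum_{l\le L_N}\beta_l\varphi_l\Big)+\lambda\|\beta\|^2\Big\}.
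\end{equation}

\begin{theorem}\label{th:upper}
Under A\ref{as:pop}, A\ref{as:pi} and A\ref{as:cov}, there is $\delta_0>0$ such that, uniformly over $\Pop_N(\delta_0)$:
\begin{itemize}
\item[(i)] $\sum w_{ij}u_{ij}=t_u$ with probability tending to one, and $\max_{d_{ij}>0}|w_{ij}/d_{ij}-1|=O_p(n^{-1/4})$;
\item[(ii)] for every study variable, $\Ycal=\tilde Y+o_p(Nn^{-1/2})$, where $\tilde Y$ is design unbiased and $n\Var(\tilde Y)/N^2\le(1+\eps_N)V_N(y)$.
\end{itemize}
Moreover, $\Risk(\Ycal)\le V(y)$ for every study variable.
\end{theorem}
\seeapp

\begin{corollary}\label{cor:main}
Under A\ref{as:pop}, A\ref{as:pi} and A\ref{as:cov}, for every study variable,
\[
\inf_{\hat Y}\Risk(\hat Y)=V(y)=\Risk(\Ycal).
\]
\end{corollary}

So requiring one set of positive calibrated weights costs nothing to first order. For one frame, element sampling and no $u$, the bound is $\int(1/\pi-f)\Var_\mu(y\mid x)\,d\mu$. This is the bound of \citet{gj}, obtained here without a superpopulation model or unbiasedness.

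\section{Efficient calibration: single-frame information}\label{sec:single}

Suppose now that $o_c(z)=z$, so that each sampled unit reveals its class in every frame. Consider first element sampling, with the classes as the only labels and $f\pi_c<1$. Put $\tau_c=\pi_c/(1-f\pi_c)$ and $\tau(z)=\sum_{c\in\C(z)}\tau_c$. The minimum of $\sum_ct_c^2/\tau_c$ subject to $\sum_ct_c=t$ is $t^2/\tau$, attained at $t_c=t\tau_c/\tau$. Applying this at each $z$ gives
\begin{equation}\label{eq:element}
V(y)=\min_{a,b}\int\frac1{\tau}\Big(y-b^Tu-\sum_ca_c\mathbf 1_{\Z_c}\Big)^2d\nu .
\end{equation}
This is the limiting Poisson variance of the regression estimator with shares $\tau_c/\tau$, regression weights $1/\tau$, and calibration on $u$ and all class sizes. With these choices, the single-frame calibration estimator of \citet{ranalli} is therefore best among all estimators. For $f=0$ the shares are those of \citet{ka}. For $f>0$ they are proportional to the odds of inclusion, as in \citet{saegusa}.

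We return to general blocks and suppose that the data also show which sampled positions hold the same unit.

\begin{assume}\label{as:dup}
Records are observed in full and the frames are sampled independently. All positions of class $c$ have the same inclusion probability $\pi_ip_{cj}$, which tends to $\rho_c<1$.
\end{assume}

We also restrict $\Pop_N(\delta)$ to populations in which at most $\sqrt N$ pairs of distinct units share a block in two different frames. This is automatic when at most one frame is clustered, as with an area frame and several lists. Put $\omega_c=\rho_c/(1-\rho_c)$ and
\[
\iota(z)=\prod_{c\in\C(z)}(1+\omega_c)-1-\sum_{c\in\C(z)}\omega_c .
\]
For $f>0$, define
\begin{equation}\label{eq:Vplus}
V^+(y)=\inf_{g_0}\Big\{V(y-g_0)+f\int_{\iota>0}\frac{g_0^2}{\iota}\,d\nu\Big\},
\end{equation}
where $g_0$ is continuous and vanishes on $\{\iota=0\}$.

The corresponding estimator treats the duplicates as one more sample. Let $I_{ck}$ indicate that unit $k$ is sampled in class $c$. In the next display and in the two additions that follow it, $\rho_c$ and $\iota$ take their values at the current $N$. For units with $\iota(z_k)>0$ put
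\begin{equation}\label{eq:W}
W_k=1-\frac1{\iota(z_k)}\sum_{B\subset\C(z_k),\,|B|\ge2}\ \prod_{c\in B}\frac{\rho_c-I_{ck}}{1-\rho_c}.
\end{equation}
Then $EW_k=1$, and $W_k=0$ if $k$ is in no sample. Extend representations by a fifth component $g_0$, requiring $g_0+\sum_cg_c+b^Tu=y$, and add $\sum_kW_kg_0(z_k)$ to $\hat Y(\varphi)$. Add $nN^{-2}\sum_k(g_0g_0'/\iota)(z_k)$ to \eqref{eq:GN}, and add its estimator of the form \eqref{eq:basic} to \eqref{eq:Ghat}. The weights are then computed from \eqref{eq:w1} and \eqref{eq:w2}, using the extended controls.

\begin{theorem}\label{th:dup}
Assume A\ref{as:pop}, A\ref{as:pi}, A\ref{as:cov} and A\ref{as:dup}. Let duplicates be identified and $\Pop_N(\delta)$ be restricted as above.
\begin{itemize}
\item[(i)] If $f=0$, then $\inf_{\hat Y}\Risk(\hat Y)=V(y)$, so identifying duplicates gives no first-order gain.
\item[(ii)] If $f>0$, then $\inf_{\hat Y}\Risk(\hat Y)=V^+(y)$. The extended weights attain this for every study variable and satisfy Theorem~\ref{th:upper}(i).
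\end{itemize}
\end{theorem}
\seeapp

Under element sampling, \eqref{eq:Vplus} replaces $\tau$ in \eqref{eq:element} by $\tau+\iota/f$. This equals $1/f$ times the odds of appearing in at least one sample. We thus recover the Godambe--Joshi bound for the union of the samples.

\section{Estimation of variance}\label{sec:var}

The quantities used to compute the weights also give a variance estimator. In the setting of Section~\ref{sec:general}, put $\hat c_l=\hat\Gamma(\varphi_l,\varphi_y)$ and
\[
\hat V=\hat\Gamma(\varphi_y)-\hat c^T(\hat G_++\lambda\mathbf I)^{-1}\hat c .
\]

\begin{theorem}\label{th:var}
Under the assumptions of Theorem~\ref{th:upper}, $\hat V=V_N(y)+O_p(n^{-1/8})$ uniformly over populations.
\end{theorem}
\seeapp

Suppose that $\mu_N\to\mu$, that $n\Var(\tilde Y)/N^2$ stays away from zero, and that the linear statistic $\tilde Y$ is asymptotically normal. By Theorems~\ref{th:upper} and~\ref{th:var}, the normal interval with estimated variance $N^2\hat V/n$ then has at least its nominal coverage in the limit, and $\hat V\le V(y)+o_p(1)$.

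\section{Comparison with existing estimators}\label{sec:compare}

A small example shows how far the classical estimators can be from the bound. Arrange $N$ units in $N/4$ tables with two rows and two columns. The rows are the blocks of frame $A$ and the columns are the blocks of frame $B$. The label of a block is its frame. From each frame, select $n/2$ blocks by simple random sampling and observe them fully. The record is $(y_1,y_2)\in\{-1,1\}^2$. In each table, $y_1$ is $+1$ on one row and $-1$ on the other, and $y_2$ is $+1$ on one column and $-1$ on the other. Let $\mu$ be the limit when the four orientations of a table are equally frequent. The estimator is not told this structure. Let $\hat Y_A$ and $\hat Y_B$ be the two Horvitz--Thompson estimators.

\begin{proposition}\label{pr:gap}
In this example, every linear combination of $y_1$ and $y_2$ has $V=0$. Nevertheless:
\begin{itemize}
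\item[(i)] for $y=y_1+2y_2$ and every $\eta$, $\lim n\Var\{\eta\hat Y_A+(1-\eta)\hat Y_B\}/N^2\ge8(1-f)/5$;
\item[(ii)] if $n^2/N\to0$, any weights that sum to $N$ and do not depend on the responses give $\Risk(\hat Y_1)+\Risk(\hat Y_2)\ge1/48$ for the totals of $y_1$ and $y_2$.
\end{itemize}
\end{proposition}
\seeapp

Here the Hartley, Fuller--Burmeister, pseudo maximum likelihood, pseudo empirical likelihood and single-frame estimators, and calibration on the frame sizes, all have the form in (i) to first order. Since $y$ determines $(y_1,y_2)$, the gain requires no extra variable. It comes from nonlinear functions of $y$ itself.

The gap does not depend on $V$ being exactly zero. Let $f<1$, and give a small fraction $\eps$ of the tables independent uniform records. Then $V(y)=O(\eps)$, by the same representation. Also $V(y)>0$, because with full support $\Gamma(\varphi)=0$ forces each $g_c$ to be constant. The variances in (i) change by $O(\eps)$, so their ratio to the bound is arbitrarily large. Part (ii) shows that efficient common weights must in general use the responses, as \eqref{eq:w2} does.

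\section{Conclusions}\label{sec:concl}

We have found the best first-order accuracy available in a multiple frame survey, and shown that one set of calibration weights delivers it for every variable. The same formula \eqref{eq:V} accounts for the number of frames, the level of frame information, known and estimated control totals, and clustering.

The results have limits. Block sizes, the number of classes and the dimension of the record are arbitrary but fixed, and study variables are bounded. The upper bound concerns truncated squared error. Optimality is local minimax, so another estimator can do better in particular populations, for example by using an ordering of the frame that the labels do not record. We give no finite-sample comparison, and in practice the scaling of the controls and the ridge parameter will matter. The bound with identified duplicates remains open when records are only partly observed, or when blocks of different frames often share several units.

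\appendix
\numberwithin{equation}{section}
\section{Proofs}

Below, $C$ denotes constants that do not depend on $N$ or on the population.

\subsection*{Proof of Theorem \ref{th:lower}}

Fix $y$ and $\delta$, and let $\eps$ be the reciprocal of a large integer. We reduce the problem to tables of counts, in the spirit of \citet{hr}, and find a least favourable direction by a projection argument of the kind used by \citet{brw}.

\medskip\noindent\emph{Step 1: populations on a grid.}
A grid record is one whose entries of $v$ are multiples of $\eps$. To \emph{round} a record, move each entry of $v$ independently to a neighbouring multiple of $\eps$, preserving its mean. For a function $g$ of one or several grid records, let $Rg$ be its expectation after rounding them independently. Then $Rg$ is continuous, and it is a function of $o_c$ if $g$ is. Also $Ru=u$, $Ry$ is a study variable, and $Ry\to y$ uniformly as $\eps\to0$.

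Partition each class into finitely many \emph{cells} $h$. Choose them to be $\mu$-continuity sets of positive mass $|h|$, with diameter at most $\eps$ after removing a null set. (Start from a partition into small continuity sets and merge the null ones into another cell.) Let $N_h$ be the number of blocks in $h$, so that $N_h/N\to|h|$. Let $\pi_h$ be the mean of $\pi$ on $h$ under $\mu$, and put $f_h=f\pi_h$.

Let $\mu^r,\nu^r$ be the images of $\mu,\nu$ under rounding. Let $\nu^0$ have the category masses of $\nu$ and be uniform on the grid within each category. Under $\mu^0$, let $x$ have the same law as under $\mu$, and given $x\in\X_c$ let the entries of $\xi$ be independent with law $\nu^0(\cdot\mid\Z_c)$. Put
\[
\mu^*=(1-\eps)\mu^r+\eps\mu^0,\qquad\nu^*=(1-\eps)\nu^r+\eps\nu^0,\qquad P_{h\xi}=\mu^*(h\times\{\xi\}).
\]
By A\ref{as:pop}, $P_{h\xi}>0$ and $\nu^*_z>0$ for all grid contents and grid records.

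Let $\#_z(\xi)$ be the number of entries of $\xi$ equal to $z$. Consider the following system in the unknowns $(e_{h\xi},e_z)$:
\begin{equation}\label{eq:sys}
\sum_\xi e_{h\xi}=k_h\ \text{ for all }h,\qquad
\sum_{h\subset\X_c}\sum_\xi e_{h\xi}\#_z(\xi)=e_z\ \text{ for all $c$ and }z\in\Z_c .
\end{equation}
For $k_h=|h|$, it is solved by $(P,\nu^*)$, because $m_c\,\mu(x\in\X_c)=\nu(\Z_c)$. For $k_h=N_h$, its nonnegative integer solutions are exactly the tables of counts of populations with grid records. One such solution is obtained by rounding down the records of the population in A\ref{as:pop}. The matrix of \eqref{eq:sys} is a fixed integer matrix, so its kernel has an integer basis. Since $N_h/N\to|h|$, adding an integer kernel vector gives an integer solution $A^0=N(P,\nu^*)+o(N)$.

Given an integer solution $A=A^0+o(N)$, draw a population as follows. In each cell, assign the prescribed contents to the blocks by a uniform random permutation. Then, independently for each $c$ and $z\in\Z_c$, match the positions of class $c$ holding $z$ to the $A_z$ units with record $z$ by a uniform random bijection. The resulting $\mu_N$ converges in probability to the law with cell and content probabilities $P_{h\xi}$ under which label and content are independent given the cell. That law is within $O(\eps)$ of $\mu$. So for small $\eps$ the population lies in $\Pop_N(\delta)$ with probability tending to one.

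\medskip\noindent\emph{Step 2: the least favourable direction.}
Let $\mathcal E$ be the space of solutions of \eqref{eq:sys} with $k_h=0$ and $\sum_ze_zu(z)=0$. It is defined by rational equations. Write $e\cdot y=\sum_ze_zy(z)$.

Let $O_h$ be the finite set of possible observations $o=(s,(o_c(\xi_j))_{j\in s})$ on a block of $h$. Let $K_h(\xi,o)$ be the probability of $o$ given $\xi$. For $\psi_h\in\mathbb R^{O_h}$ we have $\bar\psi_h=K_h\psi_h$. With $\xi$ distributed as $P_{h\xi}/|h|$, define the symmetric matrix $\Sigma_h$ and the form $\Gamma^*$ by
\[
\psi_h^T\Sigma_h\psi_h=E\Var(\psi_h\mid\xi)+(1-f_h)\Var(\bar\psi_h),\qquad
\Gamma^*(\psi)=\sum_h\frac{|h|}{\pi_h}\psi_h^T\Sigma_h\psi_h .
\]

Define a graph on $O_h$. If $f_h<1$, join all pairs. If $f_h=1$, join two observations when some content can produce both. Since $P$ is positive, the kernel of $\Sigma_h$ consists of the functions that are constant on components. So its range consists of the vectors summing to zero on each component. All observations from a given content lie in one component. Hence $K_h^Te_h$ is in the range of $\Sigma_h$ if and only if, for each component, $e_{h\xi}$ sums to zero over the contents of that component. Therefore
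\[
\mathcal E'=\{e\in\mathcal E:K_h^Te_h\in\operatorname{range}\Sigma_h\text{ for all }h\}
\]
is also defined by rational equations. Writing $\Sigma_h^+$ for the Moore--Penrose inverse, put on $\mathcal E'$
\[
J(e)=\sum_h\frac{\pi_h}{|h|}(K_h^Te_h)^T\Sigma_h^+(K_h^Te_h).
\]

Minimize $\Gamma^*(\psi)$ subject to
\begin{equation}\label{eq:unb}
\sum_he_h^TK_h\psi_h=e\cdot y\qquad\text{for all }e\in\mathcal E .
\end{equation}
The $\psi$ of $\varphi_y$ is feasible, so the minimum $V^*$ is attained at some $\psi^*$. By the Lagrange condition there is $e^*\in\mathcal E$ with $K_h^Te_h^*=(|h|/\pi_h)\Sigma_h\psi_h^*$ for all $h$. Then $e^*\in\mathcal E'$ and $J(e^*)=V^*$, and \eqref{eq:unb} gives $e^*\cdot y=V^*$. Suppose $V^*>0$; otherwise Steps 4 and 5 are not needed. Approximating $e^*$ by rational points of $\mathcal E'$ and clearing denominators gives an integer vector $e\in\mathcal E'$ with
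\begin{equation}\label{eq:dir}
J(e)>0,\qquad (e\cdot y)^2/J(e)\ge V^*-\eps .
\end{equation}

\medskip\noindent\emph{Step 3: $\liminf_{\eps\to0}V^*\ge V(y)$.}
Subtract from each $\psi_h^*$ its mean. This preserves \eqref{eq:unb} and $\Gamma^*$. The linear form $e\mapsto\sum_he_h^TK_h\psi^*_h-e\cdot y$ vanishes on $\mathcal E$, so it is a linear combination of the equations defining $\mathcal E$. Comparing coefficients gives $a_h$, $g_c$ and $b$ such that, on the grid,
\[
\bar\psi^*_h(\xi)=a_h+\sum_jg_c(\xi_j),\qquad\sum_cg_c+b^Tu=y .
\]
Changing one entry of $\xi$ without changing its image under $o_c$ shows that $g_c$ is a function of $o_c$. Regard $\psi^*$ and $a$ as step functions of $x$. Then $(R\psi^*,a,Rg,b)$ satisfies \eqref{eq:rep} for $Ry$, and
\[
V^*=\int\Big\{\frac{\overline{\psi^{*2}}-\bar\psi^{*2}}{\pi_h}+\Big(\frac1{\pi_h}-f\Big)\bar\psi^{*2}\Big\}d\mu^* .
\]

By A\ref{as:pi}, replacing $\pi_h$ by $\pi(x)$ multiplies each of the two nonnegative coefficients by at most $1+o(1)$ as $\eps\to0$, almost everywhere and uniformly. Next, $\mu^*\ge(1-\eps)\mu^r$. Finally, the integrand is a convex function of the vector $(\psi^*(x,s,\xi))_s$, so Jensen's inequality applies to the rounding. Together these give $\Gamma(R\psi^*,a,Rg,b)\le\{1+o(1)\}V^*$.

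Approximate the cell indicators in $L^2(\mu)$ by continuous functions that sum to one on each class. This preserves \eqref{eq:rep}, and so $V(Ry)\le\{1+o(1)\}V^*$. The function $\sqrt V$ is a seminorm on study variables, with $V(y)\le\Gamma(\varphi_y)\le C\|y\|_\infty^2$. Hence $V(Ry)\to V(y)$, which proves the claim.

\medskip\noindent\emph{Step 4: the limit experiment.}
For $\theta$ in a finite set, put $A^\theta=A^0+\lfloor\theta N/\sqrt n\rfloor e$. For large $N$ this is a positive integer solution of \eqref{eq:sys}. Draw the population from $A^\theta$ as in Step 1. The total $t_u$ does not depend on $\theta$. The total $Y^\theta$ is nonrandom, and
\begin{equation}\label{eq:target}
\sqrt n(Y^\theta-Y^0)/N\to\theta\,(e\cdot y).
\end{equation}

The law of $S$ does not depend on $\theta$, so we condition on $S$. By A\ref{as:lln}, the numbers $n_h$ of sampled blocks satisfy $n_h/n\to|h|\pi_h$ in probability. It therefore suffices to treat deterministic sequences with these limits. In cells with $f_h=1$, also disclose an observation on each unsampled block, so that $n_h=N_h$. This can only help the estimator, and it does not change the limits.

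Let $X_h(o)$ count the observed blocks of $h$ that give observation $o$. The observations are exchangeable within cells, so $X=(X_h)$ is sufficient for $\theta$, and the $X_h$ are independent. Apply the central limit theorem for simple random sampling \citep{hajek60} to the contents, and then the ordinary one to the independent subsamples. Under $\theta$, this gives
\begin{equation}\label{eq:clt}
(X_h-E_0X_h)/\sqrt n\ \Rightarrow\ \mathcal N\big(\theta\pi_hK_h^Te_h,\ |h|\pi_h\Sigma_h\big).
\end{equation}
The limit is a Gaussian shift experiment with information $J(e)$.

We need \eqref{eq:clt} in total variation, since otherwise fine features of the counts might reveal $\theta$. We obtain it from smoothness under unit shifts, a device also used by \citet{rollin}. Let $\Lambda_h$ be the lattice of integer vectors in the range of $\Sigma_h$. It is generated by the vectors $\mathbf 1_o-\mathbf 1_{o'}$ with $o,o'$ joined. The sums of $X_h$ over components are nonrandom, and they do not depend on $\theta$ because $e\in\mathcal E'$. So $X_h$ lies in a coset of $\Lambda_h$ that does not depend on $\theta$. We claim that, for joined $o,o'$,
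\begin{equation}\label{eq:shift}
d_{\rm TV}(X_h,\,X_h+\mathbf 1_o-\mathbf 1_{o'})=O(n^{-1/2}).
\end{equation}

If $f_h<1$, generate an observation for every block of $h$. Pair $\min(n_h,N_h-n_h)\asymp n$ sampled blocks with distinct unsampled blocks. Condition on the unordered pair of observations in each pair, and on the observations of the unpaired blocks. By exchangeability, the orders within pairs are independent fair coins. The number of pairs equal to $\{o,o'\}$ has mean of order $n$ and variance $O(n)$, so it is of order $n$ except with probability $O(1/n)$. These pairs contribute a binomial multiple of $\mathbf 1_o-\mathbf 1_{o'}$ to $X_h$, up to a constant and independently of the other pairs. A binomial law with variance of order $n$ is within $O(n^{-1/2})$ of its unit shift, which gives \eqref{eq:shift}.

If $f_h=1$, take a content that can produce both $o$ and $o'$. Except with probability $O(1/n)$, order $n$ blocks have this content and an observation in $\{o,o'\}$. Given these blocks and all other observations, the number giving $o$ is binomial. So \eqref{eq:shift} holds again.

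Now express $X$ in a basis of $\prod_h\Lambda_h$ and add an independent uniform point of the unit cube, which loses no information. Centre and scale as in \eqref{eq:clt}. By \eqref{eq:shift}, the resulting densities $q_N$ satisfy $\|q_N(\cdot+t)-q_N\|_1\le C|t|$. They are also tight. By the Kolmogorov--Riesz theorem they are relatively compact in $L^1$. Hence their weak convergence is convergence in $L^1$, for each $\theta$.

\medskip\noindent\emph{Step 5: Bayes risks.}
Fix a prior on $\theta$ with finite support. The targets in \eqref{eq:target} lie in a fixed bounded interval, and moving the rescaled estimator into that interval does not increase the loss. For large $T$ the truncation is then inactive, and the loss is bounded. By Step 4 and \eqref{eq:target}, the smallest Bayes risk converges to that for estimating $\theta(e\cdot y)$ in the Gaussian shift experiment. Populations outside $\Pop_N(\delta)$ contribute $o(1)$, so this limit is at most $\liminf_N\Risk_N(\hat Y;\delta,T)$.

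Finitely supported approximations to wide normal priors bring the Gaussian Bayes risk arbitrarily close to $(e\cdot y)^2/J(e)$. By \eqref{eq:dir}, $\lim_T\liminf_N\Risk_N\ge V^*-\eps$. Let $\eps\to0$ and use Step 3.\qed

\subsection*{Proofs of Theorems \ref{th:upper} and \ref{th:var}}

Let $\chi_i$ be any real function of the subsample $s_i$. Conditioning on $S$ and using A\ref{as:cov},
\begin{equation}\label{eq:poisson}
\Var\Big(\sum_{i\in S}\frac{\chi_i}{\pi_i}\Big)
=\Var\Big(\sum_iI_i\frac{\bar\chi_i}{\pi_i}\Big)+\sum_i\frac{\Var\chi_i}{\pi_i}
\le(1+\eps_N)\sum_i\Big\{\frac{\overline{\chi_i^2}}{\pi_i}-\bar\chi_i^2\Big\}.
\end{equation}
Put $G=E\hat G$ and $c=E\hat c$, so that $G_{ll'}=\Gamma_N(\varphi_l,\varphi_{l'})$ and $c_l=\Gamma_N(\varphi_l,\varphi_y)$. Apply \eqref{eq:poisson} entry by entry, using $\pi_i\asymp n/N$ and $\sum_l\|\varphi_l\|^2\le1$. In every population this gives
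\begin{equation}\label{eq:moments}
E\|D\|^2\le CN^2/n,\qquad
E\|\hat G-G\|_F^2+E\|\hat c-c\|^2+E\{\hat\Gamma(\varphi_y)-\Gamma_N(\varphi_y)\}^2\le C/n,
\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm. Since $G\succeq0$ and $\hat G_+$ is the projection of $\hat G$ on the positive semidefinite cone, $\|\hat G_+-G\|_F\le\|\hat G-G\|_F$.

From \eqref{eq:Ghat} and \eqref{eq:kappa}, $\hat c=N^{-1}\sum d_{ij}\kappa_{ij}y(\xi_{ij})$. Hence
\[
\sum\tilde w_{ij}y(\xi_{ij})=\hat Y(\varphi_y)-\hat\beta^TD,\qquad\hat\beta=(\hat G_++\lambda\mathbf I)^{-1}\hat c .
\]
The minimizer in \eqref{eq:VN} is $\beta=(G+\lambda\mathbf I)^{-1}c$. It is nonrandom, and $\lambda\|\beta\|^2\le V_N(y)\le\Gamma_N(\varphi_y)\le C$. Therefore
\[
\hat\beta-\beta=(\hat G_++\lambda\mathbf I)^{-1}\{\hat c-c-(\hat G_+-G)\beta\}=O_p(\lambda^{-3/2}n^{-1/2})=O_p(n^{-1/8}).
\]
Put $\tilde Y=\hat Y(\varphi_y-\sum_l\beta_l\varphi_l)$. It is unbiased, and \eqref{eq:poisson} gives the variance bound in (ii). By \eqref{eq:moments},
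\begin{equation}\label{eq:lin}
\sum\tilde w_{ij}y(\xi_{ij})=\tilde Y+O_p(Nn^{-5/8}).
\end{equation}
Also $\|\kappa_{ij}\|\le C$, so $\max|\tilde w_{ij}/d_{ij}-1|=O_p(\lambda^{-1}n^{-1/2})=O_p(n^{-1/4})$.

Let $\varphi$ be any representation of $y$. Then $\varphi_y-\varphi$ is a control, so it is a limit in norm of finite combinations of the $\varphi_l$. We have $\Gamma_N(\cdot)\le C\|\cdot\|^2$, $L_N\to\infty$ and $\lambda\to0$. It follows that, uniformly over populations,
\begin{equation}\label{eq:oracle}
V_N(y)\le\Gamma_N(\varphi)+o(1).
\end{equation}

Each component of $u$ has a representation with $\psi=a=g=0$, for which $\Gamma_N=0$. So \eqref{eq:lin} and \eqref{eq:oracle} give $t_u-\sum\tilde wu=o_p(Nn^{-1/2})$. By A\ref{as:pop} and \eqref{eq:poisson}, for small $\delta_0$ the matrix $N^{-1}\sum d\,uu^T$ has a bounded inverse with probability tending to one, uniformly over $\Pop_N(\delta_0)$. On that event, \eqref{eq:w2} reproduces $t_u$, and $\max|w_{ij}-\tilde w_{ij}|/d_{ij}=o_p(n^{-1/2})$. Since $\sum d_{ij}=O_p(N)$, parts (i) and (ii) follow.

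By (ii) and \eqref{eq:oracle}, for all $T$ and $\delta\le\delta_0$,
\[
\limsup_N\Risk_N(\Ycal;\delta,T)\le\limsup_N\sup_{\Pop_N(\delta)}\Gamma_N(\varphi).
\]
By A\ref{as:pi}, $\Gamma_N(\varphi)$ is uniformly within $o(1)$ of the $\mu_N$-integral of the continuous integrand in \eqref{eq:V}. So the right side tends to $\Gamma(\varphi)$ as $\delta\downarrow0$. Taking the infimum over $\varphi$ proves Theorem~\ref{th:upper}.

Finally, $V_N(y)=\Gamma_N(\varphi_y)-c^T\beta$, and
\[
|\hat c^T\hat\beta-c^T\beta|\le\|\hat c\|\|\hat\beta-\beta\|+\|\hat c-c\|\|\beta\|=O_p(n^{-1/8}).
\]
With \eqref{eq:moments}, this proves Theorem~\ref{th:var}.\qed

\subsection*{Proof of Theorem \ref{th:dup}}

\emph{Upper bound.} For $f=0$, apply Theorem~\ref{th:upper}. Let $f>0$, and let $\rho_c$, $\omega_c$ and $\iota$ take their values at the current $N$. The factors $(\rho_c-I_{ck})/(1-\rho_c)$ in \eqref{eq:W} have mean zero and variance $\omega_c$. Group the terms of $\sum_k(W_k-1)g_0(z_k)$ by the set $F$ of frames involved, where $|F|\ge2$. The frames are independent, so different groups are uncorrelated. They are also uncorrelated with the rest of $\hat Y(\varphi)$, which is a sum of functions of one frame's sample each.

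Let $\Omega_q$ be the covariance matrix, over units, of the factors for frame $q$, with zeros for units not on that frame. By \eqref{eq:poisson}, $\Omega_q\preceq(1+\eps_N)\Omega_q^P$, where $\Omega_q^P$ is the same matrix under Poisson sampling of blocks. The entries of $\Omega_q^P$ are bounded, and they vanish for units in different blocks.

The products for group $F$ have as covariance matrix the entrywise product of the $\Omega_q$, $q\in F$. By Schur's product theorem, this is at most $(1+\eps_N)^Q$ times the entrywise product of the $\Omega_q^P$. The latter has at most $2\sqrt N$ nonzero entries off the diagonal. Summing over $F$ and using $\sum_{|B|\ge2}\prod_{c\in B}\omega_c=\iota$, we get
\[
\Var\Big(\sum_kW_kg_0(z_k)\Big)\le(1+\eps_N)^Q\Big\{\sum_k\frac{g_0^2}{\iota}(z_k)+C\sqrt N\|g_0\|_\infty^2\Big\}.
\]
So \eqref{eq:moments} still holds. The component $g_0$ of $\sum_l\beta_l\varphi_l$ has $\|g_0\|^2_\infty\le\|\beta\|^2\le Cn^{1/4}$. Hence $n\Var(\tilde Y)/N^2\le V_N(y)+o(1)$. The formula for $\hat c$ is unchanged, since $\varphi_y$ has $g_0=0$. The rest of the proof of Theorem~\ref{th:upper} applies and gives $\Risk(\Ycal)\le V^+(y)$.

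\medskip\noindent\emph{Lower bound.} Use the random populations from the proof of Theorem~\ref{th:lower}. Given the contents, two units share a block in a given frame with probability $O(1/N)$, independently across frames. So the expected number of pairs sharing a block in two frames is $O(1)$, and the restriction on $\Pop_N(\delta)$ holds with probability tending to one.

Condition on the data used in that proof; what remains is the pattern of coincidences. It is independent across grid records $z$. Fix $z$, and let $M=A^0_z$. Let $n_c$ be the number of sampled positions of class $c$ holding $z$, so that $n_c=O(n)$ and $n_c/M\to\rho_c$ in probability. Let $r$ be the number of distinct units in these positions. The bijections are uniform, so the pattern has the capture--recapture log-likelihood of \citet{darroch},
\[
\ell(M)=\sum_{t=0}^{r-1}\log(M-t)-\sum_c\sum_{t=0}^{n_c-1}\log(M-t).
\]
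Under $\theta$, $M$ is replaced by $M+\Delta$, where $\Delta=\lfloor\theta N/\sqrt n\rfloor e_z$.

Put $\Pi=\prod_c(1-n_c/M)$ and $\hat\omega_c=n_c/(M-n_c)$, and define $\hat\iota$ from the $\hat\omega_c$. Under $\theta=0$, the number $M-r$ of unsampled units has mean $M\Pi$ and variance
\[
M\Pi+M(M-1)\Pi^2\prod_c\Big(1-\frac{\hat\omega_c}{M-1}\Big)-M^2\Pi^2=M\Pi^2\hat\iota+O(n^2/N^2).
\]
In particular, $M-r$ is of order $N$ with probability tending to one. Comparing sums with integrals, for $|M'-M|\le|\Delta|$,
\begin{align*}
\ell'(M)&=-\log\frac{M-r}{M\Pi}+O_p(n/N^2),\\
\ell''(M')&=-\frac1{M'}\Big\{\frac r{M'-r}-\sum_c\frac{n_c}{M'-n_c}\Big\}+O_p(n/N^3).
\end{align*}

If $f=0$, then $\hat\iota=O(n^2/N^2)$ and $\sum_cn_c-r=O_p(n^2/N)$. So $\Delta\ell'(M)=O_p(\sqrt{n/N})$ and $\Delta^2\ell''(M')=O_p(n/N)$. The conditional likelihood ratios tend to one, the limit experiment is unchanged, and (i) follows.

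Let $f>0$. If $\iota(z)=0$, then $\ell\equiv0$. Otherwise, reveal the classes one at a time. The number of units still unsampled is hypergeometric given the previous number, with conditional mean linear in it. By induction, $M-r$ is asymptotically normal with the mean and variance above. With $j_z=e_z^2\iota(z)/(f\nu_z^*)$, it follows that, conditionally,
\[
\ell(M+\Delta)-\ell(M)=\theta Z_{N,z}-\theta^2j_z/2+o_p(1),\qquad Z_{N,z}\Rightarrow\mathcal N(0,j_z).
\]
These limits do not depend on the conditioning data. Multiplying by the likelihood ratios of Step 4, the full likelihood ratios converge jointly to those of a Gaussian shift experiment with information $J^+(e)=J(e)+\sum_zj_z$. Bayes risks for finite priors and bounded losses again converge, as in Step 5.

It remains to adapt Steps 2 and 3. Minimize $\Gamma^*(\psi)+f\sum_{\iota(z)>0}\nu_z^*g_0(z)^2/\iota(z)$ subject to \eqref{eq:unb} with $y-g_0$ in place of $y$. The Lagrange condition now also gives $e_z^*=f\nu_z^*g_0^*(z)/\iota(z)$ where $\iota(z)>0$. So the minimum equals both $J^+(e^*)$ and $e^*\cdot y$, and \eqref{eq:dir} holds with $J^+$. In Step 3, $\iota$ depends only on the category and $\nu^*\ge(1-\eps)\nu^r$, so Jensen's inequality also applies to $Rg_0^*$. The minimum is therefore at least $V^+(y)-o(1)$ as $\eps\to0$, which proves (ii).\qed

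\subsection*{Proof of Proposition \ref{pr:gap}}

Entrust the multiple of $y_2$ to frame $A$ and the multiple of $y_1$ to frame $B$. All block totals of these parts vanish $\mu$-almost everywhere, so $V=0$.

For (i), the totals of $y$ are $\pm2$ on rows and $\pm4$ on columns, with both signs equally frequent. The scaled variance therefore tends to $(1-f)\{2\eta^2+8(1-\eta)^2\}\ge8(1-f)/5$.

For (ii), orient the rows and the columns of each table by independent random signs. The population lies in $\Pop_N(\delta)$ with probability tending to one, and both totals are zero. With probability tending to one, no table contains two sampled blocks. On that event, given the sample and the weights, the two errors are Rademacher sums. Their variances add up to at least
\[
\sum_{i\in S}(w_{i1}+w_{i2})^2\ge N^2/n,
\]
where the rows contribute through $y_1$ and the columns through $y_2$. So one of the two errors has variance at least $N^2/(2n)$. The fourth moment of a Rademacher sum is at most three times its squared variance. By the Paley--Zygmund inequality, this squared error is at least $N^2/(4n)$ with probability at least $1/12$. Hence, for $T\ge1$, the two expected truncated losses add up to at least $1/48-o(1)$.\qed

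\begin{thebibliography}{99}\small
\bibitem[Bankier(1986)]{bankier} Bankier, M. D. (1986). Estimators based on several stratified samples with applications to multiple frame surveys. \emph{J. Amer. Statist. Assoc.}, 81:1074--1079.
\bibitem[Bickel et al.(1991)]{brw} Bickel, P. J., Ritov, Y., and Wellner, J. A. (1991). Efficient estimation of linear functionals of a probability measure $P$ with known marginal distributions. \emph{Ann. Statist.}, 19:1316--1346.
\bibitem[Chambers(1996)]{chambers} Chambers, R. L. (1996). Robust case-weighting for multipurpose establishment surveys. \emph{J. Off. Stat.}, 12:3--32.
\bibitem[Chan and Yam(2014)]{chanyam} Chan, K. C. G. and Yam, S. C. P. (2014). Oracle, multiple robust and multipurpose calibration in a missing response problem. \emph{Statist. Sci.}, 29:380--396.
\bibitem[Chiba and Morikawa(2026)]{cm} Chiba, H. and Morikawa, K. (2026). Semiparametric efficient inference under non-informative complex survey designs. arXiv:2609.17288.
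\bibitem[Darroch(1958)]{darroch} Darroch, J. N. (1958). The multiple-recapture census. I. Estimation of a closed population. \emph{Biometrika}, 45:343--359.
\bibitem[Deville and S\"arndal(1992)]{ds} Deville, J.-C. and S\"arndal, C.-E. (1992). Calibration estimators in survey sampling. \emph{J. Amer. Statist. Assoc.}, 87:376--382.
\bibitem[Fuller and Burmeister(1972)]{fb} Fuller, W. A. and Burmeister, L. F. (1972). Estimators for samples selected from two overlapping frames. \emph{Proc. Social Statistics Section, ASA}, 245--249.
\bibitem[Godambe(1955)]{godambe} Godambe, V. P. (1955). A unified theory of sampling from finite populations. \emph{J. Roy. Statist. Soc. B}, 17:269--278.
\bibitem[Godambe and Joshi(1965)]{gj} Godambe, V. P. and Joshi, V. M. (1965). Admissibility and Bayes estimation in sampling finite populations. I. \emph{Ann. Math. Statist.}, 36:1707--1722.
\bibitem[Graham et al.(2024)]{graham} Graham, E., Carone, M., and Rotnitzky, A. (2024). Towards a unified theory for semiparametric data fusion with individual-level data. arXiv:2409.09973.
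\bibitem[H\'ajek(1960)]{hajek60} H\'ajek, J. (1960). Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 5:361--374.
\bibitem[H\'ajek(1964)]{hajek64} H\'ajek, J. (1964). Asymptotic theory of rejective sampling with varying probabilities from a finite population. \emph{Ann. Math. Statist.}, 35:1491--1523.
\bibitem[Hartley(1962)]{hartley} Hartley, H. O. (1962). Multiple frame surveys. \emph{Proc. Social Statistics Section, ASA}, 203--206.
\bibitem[Hartley and Rao(1968)]{hr} Hartley, H. O. and Rao, J. N. K. (1968). A new estimation theory for sample surveys. \emph{Biometrika}, 55:547--557.
\bibitem[Kalton and Anderson(1986)]{ka} Kalton, G. and Anderson, D. W. (1986). Sampling rare populations. \emph{J. Roy. Statist. Soc. A}, 149:65--82.
\bibitem[Li and Luedtke(2023)]{li} Li, S. and Luedtke, A. (2023). Efficient estimation under data fusion. \emph{Biometrika}, 110:1041--1054.
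\bibitem[Lohr(2021)]{lohr} Lohr, S. L. (2021). Multiple-frame surveys for a multiple-data-source world. \emph{Survey Methodology}, 47:229--263.
\bibitem[Lohr and Rao(2006)]{lohrrao} Lohr, S. and Rao, J. N. K. (2006). Estimation in multiple-frame surveys. \emph{J. Amer. Statist. Assoc.}, 101:1019--1030.
\bibitem[Mecatti(2007)]{mecatti} Mecatti, F. (2007). A single frame multiplicity estimator for multiple frame surveys. \emph{Survey Methodology}, 33:151--157.
\bibitem[Merkouris(2004)]{merkouris} Merkouris, T. (2004). Combining independent regression estimators from multiple surveys. \emph{J. Amer. Statist. Assoc.}, 99:1131--1139.
\bibitem[Montanari(1987)]{montanari} Montanari, G. E. (1987). Post-sampling efficient QR-prediction in large-sample surveys. \emph{Int. Statist. Rev.}, 55:191--202.
\bibitem[Morikawa and Kim(2026)]{mk} Morikawa, K. and Kim, J. K. (2026). Semiparametric efficient data integration using the dual-frame sampling framework. arXiv:2601.08707.
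\bibitem[Ranalli et al.(2013)]{ranalli} Ranalli, M. G., Arcos, A., Rueda, M. M., and Teodoro, A. (2013). Calibration estimation in dual frame surveys. arXiv:1312.0761.
\bibitem[Rao and Wu(2010)]{raowu} Rao, J. N. K. and Wu, C. (2010). Pseudo-empirical likelihood inference for multiple frame surveys. \emph{J. Amer. Statist. Assoc.}, 105:1494--1503.
\bibitem[Robins et al.(1994)]{rrz} Robins, J. M., Rotnitzky, A., and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{J. Amer. Statist. Assoc.}, 89:846--866.
\bibitem[R\"ollin and Ross(2015)]{rollin} R\"ollin, A. and Ross, N. (2015). Local limit theorems via Landau--Kolmogorov inequalities. \emph{Bernoulli}, 21:851--880.
\bibitem[Saegusa(2019)]{saegusa} Saegusa, T. (2019). Large sample theory for merged data from multiple sources. \emph{Ann. Statist.}, 47:1585--1615.
\bibitem[Singh and Mecatti(2011)]{sm} Singh, A. C. and Mecatti, F. (2011). Generalized multiplicity-adjusted Horvitz--Thompson estimation as a unified approach to multiple frame surveys. \emph{J. Off. Stat.}, 27:633--650.
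\bibitem[Singh and Wu(2003)]{singhwu} Singh, A. C. and Wu, S. (2003). An extension of generalized regression estimator to dual frame surveys. \emph{Proc. Survey Research Methods Section, ASA}, 3911--3918.
\bibitem[Skinner and Rao(1996)]{skinnerrao} Skinner, C. J. and Rao, J. N. K. (1996). Estimation in dual frame surveys with complex designs. \emph{J. Amer. Statist. Assoc.}, 91:349--356.
\bibitem[Zieschang(1990)]{zieschang} Zieschang, K. D. (1990). Sample weighting methods and estimation of totals in the Consumer Expenditure Survey. \emph{J. Amer. Statist. Assoc.}, 85:986--1001.
\end{thebibliography}

\end{document}
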